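\documentclass[sigplan,9pt,nonacm]{acmart}
\usepackage{amsmath,amsthm}

\newcommand{\pole}{{\bot\mkern-10mu\bot}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kont}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\setofpoles}{\mathcal{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ia}{\hookrightarrow}
\newcommand{\step}{\succ^1}
\newcommand{\falsity}[1]{\lVert#1\rVert}
\newcommand{\gcard}{\lvert\gimel2\rvert}
\newcommand{\theory}[1]{\operatorname{Th}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Finite characteristic Boolean algebras by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Geoffroy's theorem that, for every $n>0$, the characteristic Boolean algebra $\gimel2$ of a classical realizability model can be given exactly $2^n$ elements. We use $n$ poles, each generated by three rules. The model is consistent because no process belongs to all of them, and this comes down to the fact that there are only $2^n$ binary words of length $n$. The only result we take from the literature is the adequacy lemma.
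\end{abstract}

\maketitle

\section{Introduction}

\paragraph*{Classical realizability}
Krivine's classical realizability \cite{krivine:logic,krivine:ra2} reads formulas as specifications of programs with control operators. Every model obtained in this way contains a Boolean algebra $\gimel2$, which has two elements in forcing models and may be larger in general. Finite values of $\gimel2$ are useful: Krivine's program for the axiom of choice \cite{krivine:ac} starts from a model where it has four elements.

\paragraph*{Nondeterminism}
Geoffroy \cite{geoffroy:2018} related upper bounds on the size of $\gimel2$ to nondeterministic instructions, and so obtained a hierarchy of computational models. His main theorem, which shows that the hierarchy is strict, is that $\gcard=2^n$ can be consistently realized for every $n>0$. This is the theorem that we reprove.

Three earlier proofs are relevant. Krivine \cite[\S4]{krivine:ra3} treated the case $n=2$ (see also \cite[\S18]{matthews}). He generates sets of processes by a two-out-of-three rule, proves a disjointness property, and glues the sets into a pole with the help of two stack constants. The proof in \cite[\S7]{geoffroy:2018} covers all $n$. It first translates the cardinality statement into statements about disjoint elements of a Boolean algebra. For consistency, it attaches to each process a family of subsets of $\N$, defined by substituting for auxiliary instructions, and shows by an induction involving fresh instructions that no $n$ members of this family cover $\N$ when the process is ``sound''. Finally, Geoffroy \cite{geoffroy:2022} proved the more general result that $\gimel2$ can be made elementarily equivalent to any Boolean algebra with at least two elements. That proof uses one instruction per formula and an induction on processes with free first-order variables.

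Our proof borrows two ideas. Deducing consistency from the disjointness of inductively generated sets is Krivine's idea. Reading the rule for an instruction off the formula that it must realize is the method of \cite{geoffroy:2018,geoffroy:2022}.

\paragraph*{Outline}
Section~\ref{sec:semantics} fixes the setting, which is that of \cite{geoffroy:2018}. Section~\ref{sec:cardinality} contains one lemma for each bound on $\gcard$, and Section~\ref{sec:models} proves the theorem. Section~\ref{sec:single}, which the theorem does not need, shows that one pole is enough.

The simplification comes from two choices:
\begin{itemize}
\item We keep $n$ separate poles, one for each coordinate of $\{0,1\}^n$. Consistency then follows from the emptiness of their intersection, with no strengthened induction hypothesis, no substitution into processes and no gluing.
\item We realize the cardinality formulas directly. This removes the translation through Boolean algebras, together with the transfer of Horn clauses and the completeness theorem on which it rests.
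\end{itemize}

\section{Classical realizability semantics}\label{sec:semantics}

This section contains only standard material.

\subsection{The computational model}

The $\lambda_c$-terms and the stacks are given by
\begin{align*}
t,u &::= x \mid tu \mid \lambda x.t \mid \cc \mid \kont_\pi \mid \xi_i \mid \eta_i,\\
\pi &::= \omega_i \mid t\cdot\pi \quad (t \text{ closed}),
\end{align*}
where $i\in\N$. The $\xi_i$ are the \emph{nonrestricted instructions}, the $\eta_i$ the \emph{restricted instructions}, and the $\omega_i$ the \emph{stack bottoms}. A \emph{term} is a closed $\lambda_c$-term, and it is \emph{proof-like} if it contains no $\kont_\pi$ and no $\eta_i$. We write $\Pi$ for the set of stacks. A \emph{process} is a pair $t\star\pi$ of a term (its \emph{head}) and a stack. One-step evaluation is defined by
\begin{align*}
tu\star\pi &\step t\star u\cdot\pi, &
\lambda x.t\star u\cdot\pi &\step t[x:=u]\star\pi,\\
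\cc\star t\cdot\pi &\step t\star \kont_\pi\cdot\pi, &
\kont_{\pi'}\star t\cdot\pi &\step t\star\pi'.
\end{align*}
A process has at most one successor for $\step$, and it has none if its head is some $\xi_i$.

\subsection{Formulas and their realizers}

Formulas are those of second-order logic, built with $\bot$, $\ra$ and $\forall$, with a function symbol for each function $\N^r\ra\N$. We also allow predicate symbols $F:\N^r\ra\mathcal P(\Pi)$ and formulas $(a=b)\ia A$. (The remaining connectives of \cite{geoffroy:2018} will not occur.) As usual, $\neg A$ is $A\ra\bot$, and
\begin{align*}
a=b &\quad\text{is}\quad \forall Z\,(Z(a)\ra Z(b)),\\
A\wedge B &\quad\text{is}\quad \forall Z\,((A\ra B\ra Z)\ra Z),\\
A\vee B &\quad\text{is}\quad \forall Z\,((A\ra Z)\ra(B\ra Z)\ra Z).
\end{align*}
We identify a closed first-order term with its value in $\N$.

\begin{definition}
A \emph{pole} is a set $\pole$ of processes such that $p\step q$ and $q\in\pole$ imply $p\in\pole$. Given a pole, each closed formula $A$ has a \emph{falsity value} $\falsity A\subseteq\Pi$, and a term $t$ \emph{realizes} $A$, written $t\Vdash A$, if $t\star\pi\in\pole$ for all $\pi\in\falsity A$. Falsity values are defined by
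\begin{gather*}
\falsity\bot=\Pi,\qquad \falsity{F(a_1,\dots,a_r)}=F(a_1,\dots,a_r),\\
\falsity{A\ra B}=\{t\cdot\pi;\ t\Vdash A,\ \pi\in\falsity B\},\\
\falsity{\forall x\,A}=\bigcup_{a\in\N}\falsity{A[x:=a]},\qquad
\falsity{\forall X\,A}=\bigcup_{F}\falsity{A[X:=F]},
\end{gather*}
and $\falsity{(a=b)\ia A}$ is $\falsity A$ if $a$ and $b$ are equal, $\emptyset$ otherwise.
\end{definition}

We use the following immediate consequences without comment. A realizer of a universal formula realizes all its instances. If $t\Vdash A\ra B$ and $u\Vdash A$, then $tu\Vdash B$. If $t[x:=u]\Vdash B$ for all $u\Vdash A$, then $\lambda x.t\Vdash A\ra B$.

\begin{proposition}[Adequacy lemma \cite{krivine:logic}]
If a closed formula is provable in classical second-order logic, then there is a proof-like term which realizes it with respect to every pole.
\end{proposition}

\subsection{Realizability structures}

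\begin{definition}[\cite{geoffroy:2018}]
A \emph{realizability structure} is a set $\setofpoles$ of poles. A term realizes $A$ \emph{with respect to $\setofpoles$} if it does so with respect to each member of $\setofpoles$. We write $\theory\setofpoles\models A$ if some proof-like term does, and we call $\setofpoles$ \emph{consistent} if $\theory\setofpoles\not\models\bot$.
\end{definition}

\section{The cardinality of $\gimel2$}\label{sec:cardinality}

The predicate $\gimel2(x)$ is the equation $\min(x+1,2)=x+1$, whose solutions in $\N$ are $0$ and $1$. We write $\forall x^{\gimel2}A$ for $\forall x\,(\gimel2(x)\ia A)$.

\begin{notation}
For $m\geq2$, let $D_m(x_1,\dots,x_m)$ be the disjunction $\bigvee_{i\neq j}(x_i=x_j)$. As in \cite{geoffroy:2018},
\begin{itemize}
\item $\gcard<m$ is $\forall x_1^{\gimel2}\dots\forall x_m^{\gimel2}\,D_m(x_1,\dots,x_m)$,
\item $\gcard\geq m$ is $\neg(\gcard<m)$,
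\item $\gcard=m$ is $(\gcard\geq m)\wedge(\gcard<m+1)$.
\end{itemize}
\end{notation}

Unfolding the quantifiers gives, for every pole,
\begin{equation}\label{eq:falsity}
\bigl\lVert\,\gcard<m\,\bigr\rVert=\bigcup_{a\in\{0,1\}^m}\falsity{D_m(a)}.
\end{equation}

The first lemma will give the upper bound, and the second the lower bound.

\begin{lemma}\label{lem:upper}
Let $i,j\in\{1,\dots,m\}$ be distinct. There is a proof-like term $c_{ij}$ which realizes $D_m(a)$, with respect to every pole, for all $a\in\{0,1\}^m$ such that $a_i=a_j$.
\end{lemma}

\begin{proof}
One of the disjuncts of $D_m[x_j:=x_i]$ is $x_i=x_i$, so the universal closure of this formula is provable. Take for $c_{ij}$ the realizer given by the adequacy lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $n>0$. There is a proof-like term $\rho$ such that, with respect to any pole, if all but at most one of the terms $t_1,\dots,t_n$ realize $\bot$, then $\rho\,t_1\dots t_n$ realizes $\gcard\geq2^n$.
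\end{lemma}

\begin{proof}
Let $N=2^n$ and let $w_1,\dots,w_N$ be the words of $\{0,1\}^n$. For $i\neq j$, choose a position $l(i,j)$ at which $w_i$ and $w_j$ differ. The formula
\[
\forall x_1\dots x_N\,\bigl(\neg(x_1=x_2)\ra\dots\ra\neg(x_N=x_{N-1})\ra\neg D_N\bigr),
\]
which has one hypothesis for each disjunct of $D_N$, is provable. Let $\theta$ be the realizer given by the adequacy lemma, and let
\[
\rho=\lambda y_1\dots\lambda y_n.\ \theta\,(\lambda e.\,e\,y_{l(1,2)})\dots(\lambda e.\,e\,y_{l(N,N-1)}).
\]

Fix a pole, and let $k\in\{1,\dots,n\}$ be such that $t_l\Vdash\bot$ for all $l\neq k$. Let $a_i$ be the $k$-th letter of $w_i$. We claim that for $i\neq j$,
\[
\lambda e.\,e\,t_{l(i,j)}\Vdash\neg(a_i=a_j).
\]
Define $F(a_j)=\Pi$ and $F(b)=\emptyset$ for $b\neq a_j$. Then $t_{l(i,j)}\Vdash F(a_i)$: this is vacuous if $a_i$ and $a_j$ differ, and if they agree then $l(i,j)\neq k$, so $t_{l(i,j)}\Vdash\bot$. Hence, whenever $e$ realizes $a_i=a_j$, the term $e\,t_{l(i,j)}$ realizes $F(a_j)$, that is, $\bot$. This proves the claim.

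It follows that $\rho\,t_1\dots t_n\Vdash\neg D_N(a)$. By (\ref{eq:falsity}), every realizer of $\gcard<N$ realizes $D_N(a)$, so $\rho\,t_1\dots t_n\Vdash\neg(\gcard<N)$.
\end{proof}

\section{Models in which $\gimel2$ has $2^n$ elements}\label{sec:models}

\begin{theorem}[Geoffroy \cite{geoffroy:2018}]\label{thm:main}
For every $n>0$, some consistent realizability structure $\setofpoles$ satisfies $\theory\setofpoles\models\gcard=2^n$.
\end{theorem}

Fix $n>0$, let $m=2^n+1$, and take the terms $c_{ij}$ and $\rho$ from Lemmas~\ref{lem:upper} and~\ref{lem:lower}. We use the nonrestricted instructions $\xi_1,\dots,\xi_n$ and $\phi=\xi_0$.

\begin{definition}
For $k\in\{1,\dots,n\}$, let $\pole_k$ be the set of processes generated by the following rules:
\begin{itemize}
\item[(R1)] if $p\step q$ and $q\in\pole_k$, then $p\in\pole_k$;
\item[(R2)] if $l\in\{1,\dots,n\}$ and $l\neq k$, then $\xi_l\star\pi\in\pole_k$;
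\item[(R3)] if $a\in\{0,1\}^m$, and $c_{ij}\star\pi\in\pole_k$ for all $i\neq j$ such that $a_i=a_j$, then $\phi\star\pi\in\pole_k$.
\end{itemize}
By (R1), each $\pole_k$ is a pole. We let $\setofpoles=\{\pole_1,\dots,\pole_n\}$.
\end{definition}

Each rule has finitely many premises, so every member of $\pole_k$ has a finite derivation.

\begin{proposition}\label{prop:realizers}
With respect to $\setofpoles$, the term $\rho\,\xi_1\dots\xi_n$ realizes $\gcard\geq2^n$, and $\phi$ realizes $\gcard<2^n+1$.
\end{proposition}

\begin{proof}
Fix a pole $\pole_k$. By (R2), $\xi_l\Vdash\bot$ for all $l\neq k$, so the first statement follows from Lemma~\ref{lem:lower}.

Let $\pi$ be in the falsity value of $\gcard<m$. By (\ref{eq:falsity}), $\pi\in\falsity{D_m(a)}$ for some $a\in\{0,1\}^m$. By Lemma~\ref{lem:upper}, $c_{ij}\star\pi\in\pole_k$ whenever $i\neq j$ and $a_i=a_j$. So $\phi\star\pi\in\pole_k$ by (R3).
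\end{proof}

Consistency rests on the following fact.

\begin{proposition}\label{prop:disjoint}
$\pole_1\cap\dots\cap\pole_n=\emptyset$.
\end{proposition}

\begin{proof}
Suppose not, and choose $p$ in the intersection whose derivation in $\pole_1$ has the least possible height. Fix also a derivation of $p$ in each of the other poles. The head of $p$ determines the last rule, which is therefore the same in all $n$ derivations.
\begin{itemize}
\item If it is (R1), then all the derivations have the same last premise, namely the unique successor of $p$. This process lies in the intersection and has a shorter derivation in $\pole_1$, a contradiction.
\item If it is (R2), then $p=\xi_l\star\pi$ for some $l\in\{1,\dots,n\}$. But no rule puts this process in $\pole_l$.
\item If it is (R3), then $p=\phi\star\pi$. Let $a^k\in\{0,1\}^m$ be the tuple used for $\pole_k$. Since $m>2^n$, two of the $m$ words $(a^1_i,\dots,a^n_i)$ coincide: there are $i\neq j$ such that $a^k_i=a^k_j$ for every $k$. Then $c_{ij}\star\pi$ is a last premise of all $n$ derivations. Again it lies in the intersection and has a shorter derivation in $\pole_1$.\qedhere
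\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:realizers}, the proof-like term $\lambda z.\,z\,(\rho\,\xi_1\dots\xi_n)\,\phi$ realizes $\gcard=2^n$ with respect to $\setofpoles$. If a term $t$ realized $\bot$ with respect to $\setofpoles$, then $t\star\omega_0$ would belong to every $\pole_k$, contradicting Proposition~\ref{prop:disjoint}.
\end{proof}

\begin{remark}
The axioms of Boolean algebras are always realized for $\gimel2$ \cite{krivine:ra2}, and a finite Boolean algebra is determined by its size. So the theorem makes $\gimel2$ elementarily equivalent to any prescribed finite Boolean algebra with at least two elements.
\end{remark}

\section{Models with a single pole}\label{sec:single}

The constructions of \cite{krivine:ra3,geoffroy:2018,geoffroy:2022} each yield an individual consistent pole. So does ours, if we follow Krivine and record the index $k$ in the bottom of the stack.

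\begin{proposition}
For every $n>0$, the structure in Theorem~\ref{thm:main} can be taken to have one element.
\end{proposition}

\begin{proof}
Let $\pole$ be generated by (R1), (R3) and the rule
\begin{itemize}
\item[(R2$'$)] if $l\in\{1,\dots,n\}$ and $\pi$ does not end in $\omega_l$, then $\xi_l\star\pi\in\pole$.
\end{itemize}
As before, $\phi\Vdash\gcard<2^n+1$. For any stack $\pi$, all but at most one of the terms $\kont_\pi\xi_1,\dots,\kont_\pi\xi_n$ realize $\bot$, by (R2$'$). So $\rho\,(\kont_\pi\xi_1)\dots(\kont_\pi\xi_n)$ realizes $\gcard\geq2^n$, by Lemma~\ref{lem:lower}. Therefore the proof-like term $\cc\,(\lambda y.\,\rho\,(y\xi_1)\dots(y\xi_n))$ realizes it too.

Let $p[k]$ be the process $p$ with every stack bottom replaced by $\omega_k$, including those inside continuation constants. We claim that there is no $p$ such that $p[1],\dots,p[n]\in\pole$. Otherwise, choose $p$ for which $p[1]$ has a derivation of least height. The derivations of $p[1],\dots,p[n]$ all end with the same rule. If it is (R1), then $p$ has a successor $q$ and $p[k]\step q[k]$ for all $k$, so $q$ contradicts minimality. If it is (R2$'$), then the head of $p$ is some $\xi_l$, and $p[l]\notin\pole$. If it is (R3), then $p=\phi\star\pi$. Choose $i\neq j$ as in Proposition~\ref{prop:disjoint}. As $c_{ij}$ contains no stack, $(c_{ij}\star\pi)[k]$ is a last premise for each $p[k]$, so $c_{ij}\star\pi$ contradicts minimality.

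Finally, if $t$ is proof-like, then $(t\star\omega_0)[k]=t\star\omega_k$. By the claim, one of these processes is outside $\pole$, so $t$ does not realize $\bot$.
\end{proof}

\section{Concluding remarks}

The Boolean operations played no part in the proof. Replacing $\{0,1\}$ by $\{0,\dots,q-1\}$ throughout shows that $\lvert\gimel q\rvert=q^n$ holds in the same structure for the corresponding rule (R3), for any $q\geq2$.

The argument also separates the voting instructions of \cite{geoffroy:2018} directly. A term $\psi$ is \emph{$r$-voting} if each pole of the structure contains $\psi\star t_1\cdot\ldots\cdot t_r\cdot\pi$ as soon as it contains all but at most one of the $t_i\star\pi$. Replace (R3) by the rule that makes $\phi$ an $(n+1)$-voting instruction. Proposition~\ref{prop:disjoint} still holds, since each of the $n$ derivations omits at most one of $n+1$ premises, and so one premise is common to all. No term $\psi$ is then $n$-voting, for $\psi\star\xi_1\cdot\ldots\cdot\xi_n\cdot\pi$ would lie in every $\pole_k$. For $n=2$, this variant is essentially Krivine's disjointness argument.

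We have not treated infinite Boolean algebras, for which we refer to \cite{geoffroy:2022}. It would be interesting to know whether a family of poles indexed by the Stone space gives a comparably short proof in that case.

\end{document}
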